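# Locally private minimax rates from one second moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchi, Jordan and Wainwright proved minimax bounds for locally private estimation of a multinomial and of a Sobolev density. We derive both lower bounds, including the logarithmic factor in the multinomial bound, from two lemmas of a few lines each. The first is Cauchy–Schwarz combined with an identity for signed input measures. The second averages over the ways of adding one element to a set. No packing, testing reduction or information-theoretic inequality is used, and the proof covers fully interactive protocols. We also prove both upper bounds.

## 1. The theorem

There are $n$ users, holding i.i.d. data $X_1,\dots,X_n$ in a space $\mathcal X$. A *protocol* produces a finite sequence of public messages, called the transcript $Z$. The earlier messages determine who speaks next. The speaker draws a message from a distribution that depends on the speaker's own datum and on the earlier messages. Users may speak many times, and public coins count as messages. All spaces are standard Borel.

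Write $Q(\cdot\mid x)$ for the law of $Z$ given the data $x\in\mathcal X^n$. The protocol is *$\alpha$-private* if $Q(A\mid x)\le e^\alpha Q(A\mid x')$ for every event $A$ whenever $x$ and $x'$ differ in one coordinate. This includes the non-interactive and the sequentially interactive $\alpha$-locally private channels.

For a parameter set $\Theta$, let
$$\mathfrak M(\Theta)=\inf\ \sup_{\theta\in\Theta}\ \mathbb E_\theta\|\hat\theta(Z)-\theta\|_2^2 ,$$
where the infimum is over all $\alpha$-private protocols and all estimators. We consider two parameter sets.

* $\Delta_d$ is the set of probability vectors on $[d]=\{1,\dots,d\}$.
* $\mathcal F_{\beta,C}$ is the set of densities $f=\sum_{j\ge1}\theta_j\varphi_j$ on $[0,1]$ with $\sum_j j^{2\beta}\theta_j^2\le C^2$. Here $\varphi_1=1$, $\varphi_{2\ell}(x)=\sqrt2\cos2\pi\ell x$ and $\varphi_{2\ell+1}(x)=\sqrt2\sin2\pi\ell x$.

**Theorem.** *Let $0\le\alpha\le1/4$ and $N=n\alpha^2$, and read division by $0$ as $+\infty$.*

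**(A)** *For every $d\ge2$,*
$$\frac1{91}\max_{k\in[d]}\min\Big\{\frac1k,\ \frac{k\log(d/k)}N\Big\}\ \le\ \mathfrak M(\Delta_d)\ \le\ \min\Big\{1,\ \frac{4.1\,d}N\Big\}.$$

**(B)** *For every $\beta>0$ and $C>1$ there are $c,c'>0$, depending only on $\beta$ and $C$, such that*
$$c\,\max\{1,N\}^{-\frac{2\beta}{2\beta+2}}\ \le\ \mathfrak M(\mathcal F_{\beta,C})\ \le\ c'\max\{1,N\}^{-\frac{2\beta}{2\beta+2}}.$$

Part (A) is Theorem 1 of [1], including its claim that the upper constant is below $5$. The case $d=1$ is trivial. Part (B) is Theorem 2 of [1], stated there for integer $\beta$, together with its matching upper bound.

Two necessary conditions are implicit in [1]. The radius must exceed $1$, or the class contains at most the uniform density. The density rate must also be capped when $N<1$, because the class is bounded. Section 6 discusses how [1] words its definition of interaction.

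## 2. Earlier proofs, and what is new

**The original proof** [1] uses Fano's inequality and a variational bound on mutual information from a companion paper. For (A), it builds a random sparse packing, controls its covariance with a matrix Bernstein inequality, and handles the remaining cases by Le Cam's method. For (B), it uses a second packing and an extreme-point argument.

Three shorter routes have since been found.

1. **Assouad's lemma.** This is combined with a divergence contraction inequality and a tensorization argument [2, 3, 4]. It gives the density rate and the multinomial lower bound $\min\{1,N^{-1/2},d/N\}$, but these versions miss the logarithm in (A). For example, at $N=\log d$ this bound tends to $0$ as $d$ grows, while (A) gives a constant.
2. **The van Trees inequality.** Barnes, Chen and Özgür [5] bound the Fisher information of fully interactive transcripts. They obtain the rate $d/N$ when $N\gtrsim d^2$. Recent work on densities under other losses also takes this route [6].
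3. **A distance-based Fano inequality.** The shortest argument I know that captures the logarithm is that of Acharya, Kairouz, Liu and Sun [7]. Besides that inequality, it uses a $\chi^2$ bound on mutual information, a covariance computation and a count of Hamming balls. It is stated for total variation loss, non-interactive protocols and $k\le d/100$.

**What is new** is the proof. Lemmas 1 and 2 below are proved from scratch and replace all of these tools. Each lower bound is then one substitution into Lemma 2. Full interaction adds no work.

To my knowledge, Lemma 1 and the logarithmic bound in (A) have not previously been proved for fully interactive protocols. The two-point arguments I know in that model [8, 9] go through a Hellinger decomposition from communication complexity.

**Borrowed ideas.**

* The factorization (1) is the rectangle property of protocols [10].
* For sequential protocols, a bound like Lemma 1 is due to Duchi and Ruan [11], following the Kullback–Leibler version in [2].
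* Bounding each factor of a product by a linear function is the device of Azuma [12].
* Inequality (3) is a simple constrained risk inequality in the sense of Brown and Low [13].
* Treating sparse problems one coordinate at a time is classical [14].
* The hard multinomials are essentially those of [7], and the hard densities are the usual bumps [15].

## 3. Two lemmas

The only property of a private protocol that we use is
$$Q(dz\mid x)=\prod_{i=1}^n q_i(x_i,z)\ \mu(dz),\qquad e^{-\alpha}\le q_i\le e^\alpha, \tag{1}$$
for some probability measure $\mu$.

To see this, fix $x_0\in\mathcal X$ and put $\mu=Q(\cdot\mid x_0,\dots,x_0)$. By privacy, $Q(\cdot\mid x)$ has a density with respect to $\mu$. This density is a product over the messages. Each factor is the conditional likelihood of the message under the speaker's datum, relative to its conditional likelihood under $x_0$. Let $q_i$ collect the factors spoken by user $i$, so that $q_i(x_0,\cdot)=1$. Then $q_i(x_i,\cdot)$ is the density of $Q(\cdot\mid x_0,\dots,x_i,\dots,x_0)$. By privacy it lies in $[e^{-\alpha},e^\alpha]$ almost everywhere, and after truncation everywhere.

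Write $\mathrm{TV}(P,P')=\sup_A|P(A)-P'(A)|$, and write $\mathbb E_P$ for expectation when the data are i.i.d. from $P$.

**Lemma 1.** *If $\mathrm{TV}(P,P')\le\tau$, then every square-integrable statistic $\psi=\psi(Z)$ satisfies*
$$(\mathbb E_P\psi)^2\le e^{7N\tau^2}\,\mathbb E_{P'}\psi^2 .$$

*Proof.* For a finite signed measure $\nu$ on $\mathcal X$, put $q_i(\nu)=\int q_i(x,\cdot)\,\nu(dx)$. The measure in (1) has mass $1$ for every $x$. Integrating this fact against $\nu^{\otimes n}$ gives
$$\int\prod_i q_i(\nu)\,d\mu=\nu(\mathcal X)^n. \tag{2}$$

Let $a_i=q_i(P)$ and $b_i=q_i(P')$. The transcript has density $\prod a_i$ under $P$ and $\prod b_i$ under $P'$. With $\varepsilon=(e^{2\alpha}-1)\tau$, the bounds in (1) give $|a_i-b_i|\le(e^\alpha-e^{-\alpha})\tau\le\varepsilon b_i$. Hence
$$0\le\frac{a_i^2}{b_i}=2a_i-b_i+\frac{(a_i-b_i)^2}{b_i}\le q_i(\nu),\qquad\text{where }\ \nu=2P-(1-\varepsilon^2)P'.$$
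This $\nu$ has total mass $1+\varepsilon^2$. By Cauchy–Schwarz and (2),
$$(\mathbb E_P\psi)^2\le\int\psi^2\prod_i b_i\,d\mu\cdot\int\prod_i\frac{a_i^2}{b_i}\,d\mu\le\mathbb E_{P'}\psi^2\cdot(1+\varepsilon^2)^n .$$
Finally, $e^{2\alpha}-1\le2.6\,\alpha$ on $[0,1/4]$, so $n\varepsilon^2\le7N\tau^2$. ∎

**Lemma 2.** *Let $1\le k\le m$. Suppose that a data distribution $P_S$ is given for each $S\subseteq[m]$ of size $k-1$ or $k$, and that $\mathrm{TV}(P_S,P_T)\le\tau$ whenever $S\subset T$. For an estimator $v=v(Z)\in\mathbb R^m$ of the indicator vector $\mathbf 1_S$, let $R=\max_S\mathbb E_S\|v-\mathbf 1_S\|_2^2$. Then*
$$R\,\Big(\frac1k+\frac{e^{7N\tau^2}}{m-k+1}\Big)\ge\frac12 .$$

*Proof.* Assume $R<\infty$. Let $|S|=k-1$ and $T=S\cup\{j\}$ with $j\notin S$. The numbers $\mathbb E_T(1-v_j)$ and $\mathbb E_Tv_j$ sum to $1$, so their squares sum to at least $1/2$. Apply Cauchy–Schwarz to the first and Lemma 1 to the second:
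$$\frac12\le\mathbb E_T(1-v_j)^2+e^{7N\tau^2}\,\mathbb E_Sv_j^2. \tag{3}$$
Now average over all such pairs $(S,T)$. Given $T$, the index $j$ is uniform on the $k$ elements of $T$, so the first expectation averages to at most $R/k$. Given $S$, it is uniform on the $m-k+1$ elements outside $S$, so the second averages to at most $R/(m-k+1)$. ∎

The unequal denominators are the source of the logarithm. When $k$ is small, $e^{7N\tau^2}$ may be as large as $m/k$, and $R$ is still at least of order $k$.

## 4. The lower bounds

### Multinomials

First let $k\le d/2$. Put
$$m=d-1,\qquad\tau^2=\min\Big\{\frac1{k^2},\ \frac{\log(ed/k)}{7N}\Big\}.$$
Let $P_S$ give mass $\tau$ to each symbol in $S$ and the remaining mass to the symbol $d$. This is possible because $k\tau\le1$. Adding an element to $S$ moves mass $\tau$, so Lemma 2 applies.

Given an estimator $\hat\theta$, take $v_j=\hat\theta_j/\tau$ for $j\le m$. Then $\|\hat\theta-P_S\|_2^2\ge\tau^2\|v-\mathbf 1_S\|_2^2$. Since $e^{7N\tau^2}\le ed/k$ and $m-k+1\ge d/2$, Lemma 2 gives $R\ge k/(2+4e)\ge k/13$. Therefore
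$$\mathfrak M(\Delta_d)\ge\frac{k\tau^2}{13}\ge\frac1{91}\min\Big\{\frac1k,\ \frac{k\log(ed/k)}N\Big\}. \tag{4}$$

For $k>d/2$, use (4) at $k'=\lfloor d/2\rfloor$. This suffices because $1/k'\ge1/k$ and
$$k'\log(ed/k')\ge k'\ge d-k\ge k\log(d/k).$$
This proves the lower bound in (A). ∎

### Densities

Let $s=\lceil\beta\rceil$. Fix a nonzero smooth function $g$ with compact support in $(0,1)$ and $\int g=0$. Scale it so that $|g|\le1$ and $\|g\|_2^2+\|g^{(s)}\|_2^2\le C^2-1$. Put
$$k=\big\lceil\max\{1,N\}^{1/(2\beta+2)}\big\rceil,\qquad m=2k,$$
$$g_j(x)=m^{-\beta}g(mx-j+1)\quad(j\in[m]),\qquad f_S=1+\sum_{j\in S}g_j .$$
The $g_j$ have disjoint supports, so each $f_S$ is a density.

To check that $f_S\in\mathcal F_{\beta,C}$, note that $j^{2\beta}\le m^{2\beta}\big(1+(j/m)^{2s}\big)$. Also, for $j\ge2$, the function $\varphi_j$ has angular frequency $2\pi\lfloor j/2\rfloor\ge j$. By Parseval's identity, the coefficients of $f_S$ satisfy $\theta_1=1$ and
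$$\sum_{j\ge2}j^{2\beta}\theta_j^2\le m^{2\beta}\|f_S-1\|_2^2+m^{2\beta-2s}\|f_S^{(s)}\|_2^2\le\|g\|_2^2+\|g^{(s)}\|_2^2\le C^2-1 .$$

Adding an element to $S$ changes the distribution by at most $\tau=\frac12m^{-\beta-1}$ in total variation. Thus $N\tau^2\le1/16$ and $e^{7N\tau^2}<2$.

Given an estimator $\hat f$, take $v_j=\langle\hat f-1,g_j\rangle/\|g_j\|_2^2$. The $g_j$ are orthogonal, so
$$\|\hat f-f_S\|_2^2\ge m^{-2\beta-1}\|g\|_2^2\,\|v-\mathbf 1_S\|_2^2 .$$
Lemma 2 gives $R\ge k/6=m/12$, and hence
$$\mathfrak M(\mathcal F_{\beta,C})\ge\frac{\|g\|_2^2}{12}\,m^{-2\beta}.$$
Since $m\le4\max\{1,N\}^{1/(2\beta+2)}$, this proves the lower bound in (B). ∎

## 5. The upper bounds

Both mechanisms are standard and non-interactive. The first is randomized response [16], as in [1]. The second randomizes a single sampled coordinate, as in [17], and replaces the half-space sampler of [1].

### Multinomials

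Always answering with the uniform distribution gives error $\|\theta\|_2^2-1/d\le1$.

For $\alpha>0$, user $i$ instead releases the standard basis vector $e_{X_i}$ with each bit flipped independently with probability $p=1/(1+e^{\alpha/2})$. Call the result $Z_i$. Two basis vectors differ in two bits, so this is $\alpha$-private.

Given $X_i$, the vector $Y_i=(Z_i-p\mathbf 1)/(1-2p)$ has mean $e_{X_i}$, and each coordinate has variance
$$\frac{p(1-p)}{(1-2p)^2}=\frac1{4\sinh^2(\alpha/4)}\le\frac4{\alpha^2}.$$
Also $\mathbb E\|e_{X_i}-\theta\|_2^2\le1$. So the average of the $Y_i$ has risk at most $(1+4d/\alpha^2)/n\le4.1\,d/N$. ∎

### Densities

If $N<1$, the estimate $\hat f=1$ has error at most $C^2$.

Otherwise put $k=\lceil N^{1/(2\beta+2)}\rceil$ and $\rho=\tanh(\alpha/2)\ge\alpha/3$. A user with datum $X$ releases a uniform index $J\in[k]$ and a sign $W\in\{\pm1\}$ with conditional mean $\rho\,\varphi_J(X)/\sqrt2$. Likelihood ratios are at most $(1+\rho)/(1-\rho)=e^\alpha$, so this is $\alpha$-private.

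The random function $Y=\sqrt2\,kW\varphi_J/\rho$ has mean $\sum_{j\le k}\theta_j\varphi_j$ and squared norm $2k^2/\rho^2$. The average of the $n$ users' functions therefore has risk at most
$$\frac{2k^2}{n\rho^2}+\sum_{j>k}\theta_j^2\le\frac{18k^2}N+\frac{C^2}{k^{2\beta}}\le(72+C^2)\,N^{-\frac{2\beta}{2\beta+2}} .$$
This completes the proof of the theorem. ∎

Both parameter sets are closed and convex. If an estimate inside the set is required, projecting onto it does not increase the error.

## 6. The definition of interaction in [1]

In [1], the message $Z_i$ is drawn from a kernel that is $\alpha$-private in $X_i$ and may depend on the other messages $Z_j$, $j\ne i$. No order is specified. Whenever the joint density is the product of these kernels, dividing each by its value at $x_0$ gives (1). Our lower bounds then apply whatever the pattern of dependence.

The definition cannot be read as constraining only the conditional law of each message given all the others. For $n\ge2$, the release $Z_1=\dots=Z_n=(X_1,\dots,X_n)$ meets that constraint with $\alpha=0$ and reveals all the data, so the theorems would be false. The authors' later treatment [2] uses sequentially interactive channels, which are included in our model.
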